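\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\hh}{\widetilde{\mathfrak{h}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\PL}{\mathcal{P}}
\newcommand{\PR}{\widetilde{\mathcal{P}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\kk}{\mathbf{k}}

\begin{document}
\begin{center}
{\Large\bf Complete integrability of the open XYZ chain\\ from a matrix product operator}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}

Fendley, Gehrmann, Vernier and Verstraete found a matrix product operator that generates conserved charges of the XYZ chain with arbitrary boundary magnetic fields. We find the joint spectrum of these charges and determine when they form a complete set of commuting observables. On $L$ sites their eigenvalues are precisely the solutions of $L$ explicit quadratic equations, and the multiplicity of each solution is the degeneracy of the level. This holds in the uniform chain for every length, coupling and boundary field, including roots of unity. We then show that the charges generate the whole Hilbert space from a single product state, unless the two fields are in resonance. For a Hermitian chain with three distinct $|J_b|$, this gives a necessary and sufficient condition for the joint spectrum to be non-degenerate. In particular, it is non-degenerate at all lengths whenever two $3\times3$ matrices, one for each edge, have different middle eigenvalues.

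\section{Introduction}

Questions of completeness are as old as the Bethe ansatz \cite{Bethe}. One asks whether the equations of an integrable chain give every level, and nothing else. One also asks whether the conserved charges suffice to tell all the states apart, as they should in a quantum analogue of Liouville's theorem. Even for the periodic Heisenberg chain, the answers took more than seventy years. Mukhin, Tarasov and Varchenko proved that its charges separate all the SU(2) multiplets, and that the levels correspond to the solutions of a polynomial equation \cite{MTV}; see \cite{CLV} for other rational chains.

Much less is known for the XYZ chain, whose integrability goes back to Baxter \cite{Baxter72}. With a magnetic field at each end, its Hamiltonian is
\begin{align}
H=\sum_{j=1}^{L-1}\ \sum_{b\in\{x,y,z\}}J_b\,\sigma^b_j\sigma^b_{j+1}\ +\ \h\cdot\sigma_1+\hh\cdot\sigma_L\ ,
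\label{H}
\end{align}
and it is integrable for all values of the nine parameters \cite{Sklyanin,InamiKonno}. Faldella and Niccoli obtained the complete spectrum of the associated transfer matrix, along with its non-degeneracy, by separation of variables \cite{FN}. Their construction needs a generic inhomogeneity parameter on every site. The local Hamiltonian \eqref{H} appears only when these parameters coincide, and there the separated basis is lost and levels can merge. For the uniform periodic chain, a complete set of equations has recently been conjectured \cite{JLMT}. Zhong has given a polynomial version and outlined a proof of its completeness at generic couplings \cite{Zhong}.

A direct route to the integrability of \eqref{H} was found by Fendley, Gehrmann, Vernier and Verstraete \cite{FGVV}. They wrote down a four-channel \emph{matrix product operator} (MPO) that commutes with $H$, and whose expansion gives an extensive number of conserved charges. Other MPOs for such charges have since appeared \cite{FukaiYamada,Yashin}.

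Our aim here is to strengthen the result of \cite{FGVV} from the existence of the charges to their completeness, working throughout in the uniform chain. We first show that the charges obey $L$ quadratic equations whose solutions, counted with multiplicity, are exactly the joint spectrum. No value of the parameters is excluded. Our main result then says when this spectrum is degenerate. Each boundary field singles out four points on a curve fixed by the couplings, and moving along the chain translates these points along the curve. For real parameters with distinct $J_b^2$, a degeneracy occurs if and only if all eight points are linked to points from the opposite edge, in a sense made precise in \eqref{link}. Otherwise every operator commuting with the charges is a polynomial in them, so there are no further commuting charges to be found.

The main tool is the spin helix. Helices and the subspaces built on them are known to be invariant when the boundary fields are finely tuned \cite{Baxter73,ZKP}. We use them in the opposite situation, and show that when the tuning fails the charges produce every state from the helix.

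In section 2 we derive the equations for the spectrum and prove that they are complete. In section 3 we introduce the helices and classify the degeneracies. Section 4 compares the results with earlier work, and section 5 concludes. Two inductive calculations are given in the appendices.

\section{The XYZ spectrum from the MPO}

We begin by recalling the MPO. We then give an inversion relation for it, and show that this one relation fixes the entire spectrum. The parameters in this section are arbitrary complex numbers.

\subsection{The conserved charges}
\label{sec:charges}

The indices $a,e$ run over $\{0,x,y,z\}$, while $(b,c,d)$ always denotes a cyclic permutation of $(x,y,z)$. We write $J$ and $J^*$ for the diagonal $3\times3$ matrices with entries $J_b$ and $J^*_b=J_cJ_d$, and set
\begin{align}
p=J_xJ_yJ_z\,,\qquad S_1=\sum_bJ_b^2\,,\qquad S_2=\sum_b (J_b^*)^2\,,\qquad \mu_b=J_b-vJ^*_b\,,
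\end{align}
where $v$ is a free parameter. Dot products involve no complex conjugation.

It is useful to leave the right end of the MPO open. For a four-vector $k=(k_0,\kk)$, define the $2\times2$ matrices
\begin{align}
A_0(k)=k_0+v\,\kk\cdot\sigma\,,\qquad A_b(k)=k_0\,\mu_b\,\sigma^b+vJ_bk_b\ .
\label{Adef}
\end{align}
Operators $X^{(\ell)}[k]=\sum_a k_aX^{(\ell)}_a$ on the first $\ell$ sites are then built one site at a time:
\begin{align}
X^{(0)}[k]=k_0+v\sum_b\frac{\h_bk_b}{\mu_b}\,,\qquad X^{(\ell+1)}[k]=\sum_aX^{(\ell)}_a\otimes A_a(k)\ .
\label{Xrec}
\end{align}
The MPO is $\M(v)=X^{(L)}[\tilde k]$ with $\tilde k=(1,\hh)$. This is the operator $\M_{\rm open}$ of \cite{FGVV}, in the gauge where their $A^b_{0b}$ equals $v$. The one result we take from that paper is that $[H,\M(v)]=0$ for all $v$.

Multiplying out \eqref{Xrec} gives a sum over non-overlapping segments of the chain. A segment from $j$ to $j'>j$ contributes $v\mu_b(vJ_b)^{j'-j-1}\sigma^b_j\sigma^b_{j'}$. One running from the left edge to $j$ contributes $v\h_b(vJ_b)^{j-1}\sigma^b_j$, and one from $j$ to the right edge contributes $v\hh_b(vJ_b)^{L-j}\sigma^b_j$. A segment joining the two edges gives a multiple of the identity. Hence
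\begin{align}
\M(v)=1+\sum_{r=1}^Lv^rQ_r+\sum_b\frac{v\,\h_b\hh_b\,(vJ_b)^L}{\mu_b}\ ,\qquad Q_1=H\ .
\label{Qdef}
\end{align}
The charges $Q_r$ are polynomials in the nine parameters, and so are defined for all of their values. They are Hermitian when the parameters are real. They are unchanged if we reflect the chain and exchange $\h$ with $\hh$.

We will need the fact that $H$ has $2^L$ distinct eigenvalues for generic parameters. Since the discriminant of its characteristic polynomial is a polynomial in the parameters, one example for each $L$ is enough. Take $J_x=J_y=\frac12$, $J_z=0$, $\h=(0,0,\frac\gamma2)$ and $\hh=0$. This is a free-fermion chain \cite{LSM}. Up to a constant, its energies are the sums over subsets of the roots $\epsilon_1,\dots,\epsilon_L$ of
\begin{align}
C_L(\epsilon)-\gamma\,C_{L-1}(\epsilon)=0\,,\qquad C_{\ell+1}=\epsilon\,C_\ell-C_{\ell-1}\,,\quad C_0=1,\ C_1=\epsilon\ .
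\label{ff}
\end{align}
The polynomial in \eqref{ff} is linear in $\gamma$ with coprime coefficients, and so is irreducible. Analytic continuation in $\gamma$ therefore permutes the roots transitively. If two energies agreed for all $\gamma$, we would have an identity $\sum_j c_j\epsilon_j=0$ with some $c_j\ne0$. Exactly one root diverges as $\gamma\to\infty$, and continuing $\epsilon_j$ into that root gives a contradiction.

For generic parameters, each $Q_r$ is thus a polynomial in $H$. By continuity, $[Q_r,Q_s]=0$ for all parameters.

\subsection{An inversion relation}

We pair $v$ with a second value $v'$ by introducing a small parameter $t$ and setting
\begin{align}
v+v'=\frac{2p\,t^2}{D}\,,\qquad vv'=-\frac{t}{D}\,,\qquad D=1+S_1t+S_2t^2\ .
\label{vv}
\end{align}
Any symmetric polynomial in $v$ and $v'$ is then a power series in $t$. The two edges enter through the $3\times3$ matrices
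\begin{align}
\Gamma=\h\,\h^{\rm T}-J^2\,,\qquad \widetilde\Gamma=\hh\,\hh^{\rm T}-J^2\ ,
\label{Gamma}
\end{align}
from which we form
\begin{align}
\Delta(t)=\frac{\det(1-t\Gamma)\,\det(1-t\widetilde\Gamma)}{D^L\,N\,\det(1+tJ^2)}\,,\qquad N=(1-S_2t^2)^2-4p^2t^3(2+S_1t)\ .
\label{Delta}
\end{align}
For commuting variables $q=(q_1,\dots,q_L)$, let
\begin{align}
\Lambda(v;q)=1+\sum_{r=1}^Lq_rv^r+v^{L+1}\sum_b\h_b\hh_b\sum_{r=0}^{L-1}J_b^{L-1-r}(vJ_b^*)^r\ .
\end{align}
When $p\ne0$, $\Lambda(v;Q)$ is just the expansion of \eqref{Qdef} through order $v^{2L}$. We prove in Appendix \ref{app:inv} that the charges $q=Q$ satisfy
\begin{align}
\boxed{\quad\Lambda(v;q)\,\Lambda(v';q)=\Delta(t)+O(t^{L+1})\ .\quad}
\label{inv}
\end{align}
Let $f_m(q)$ be the coefficient of $t^m$ in $\Lambda(v;q)\Lambda(v';q)-\Delta(t)$. Then \eqref{inv} consists of the $L$ quadratic equations $f_1=\dots=f_L=0$. Their coefficients are polynomials in the nine parameters.

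For example, at $L=2$ they are equivalent to
\begin{equation}
\begin{gathered}
q_1^2-2q_2=S_1+\h^2+\hh^2\ ,\\
q_2^2+2\big(p-\h\cdot J\hh\big)q_1=S_2+\h^2\hh^2+(J\h)^2+(J\hh)^2-2\,\h\cdot J^*\hh\ .
\end{gathered}
\end{equation}
With $J_b=1$ and no fields, eliminating $q_2$ gives $(q_1-1)^3(q_1+3)=0$. We recover the energies of the triplet and singlet, and also their degeneracies.

\subsection{Completeness of the equations}
\label{sec:complete}

This behaviour is general:
\begin{quote}
\emph{For every $L$ and all $J,\h,\hh$, the joint eigenvalues of $Q_1,\dots,Q_L$ are exactly the solutions $q$ of \eqref{inv}. The multiplicity of a solution equals the dimension of the corresponding generalised eigenspace, and the energy is $q_1$.}
\end{quote}
For real parameters the generalised eigenspaces are ordinary ones, and all the solutions are real.

To prove this we first count the solutions. Assign $q_r$ the weight $2-1/r$. Both $v$ and $v'$ are of order $t^{1/2}$, so $q_rq_s$ appears in $f_m$ only if $r+s\le2m$. Then $1/r+1/s\ge2/m$, with equality only for $r=s=m$. The terms linear in $q$ have weight less than $2$. Therefore
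\begin{align}
f_m=(-1)^mq_m^2+\text{terms of lower weight}\ .
\label{lead}
\end{align}
Polynomials with pairwise coprime leading monomials form a Gr\"obner basis \cite[ch.~2]{CLO1}. The $2^L$ square-free monomials in the $q_r$ are thus a basis of
\begin{align}
\mathcal B=\C[q_1,\dots,q_L]\big/(f_1,\dots,f_L)
\end{align}
for every value of the parameters. In particular there are always $2^L$ solutions, counted with multiplicity.

Let $\widehat Q_r$ be the matrix of multiplication by $q_r$ in this basis. The leading coefficients in \eqref{lead} are $\pm1$, so reducing a monomial requires no division, and the entries of $\widehat Q_r$ are polynomials in the parameters. The eigenvalues of multiplication matrices are the solutions, with their multiplicities \cite[ch.~4]{CLO2}:
\begin{align}
\det\Big(w_0-\sum_rw_r\widehat Q_r\Big)=\prod_{q}\Big(w_0-\sum_rw_rq_r\Big)^{{\rm mult}(q)}\ .
\label{stick}
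\end{align}
For generic parameters, section \ref{sec:charges} shows that the charges have $2^L$ distinct joint eigenvalues. Each solves \eqref{inv}, so by our count they are all of the solutions. Hence
\begin{align}
\det\Big(w_0-\sum_rw_rQ_r\Big)=\det\Big(w_0-\sum_rw_r\widehat Q_r\Big)
\label{dets}
\end{align}
for generic parameters. Both sides are polynomials in the parameters, so \eqref{dets} always holds. Comparing its linear factors with those in \eqref{stick} proves the claim.

The equations also give the eigenstates. Let $W(q)=\det(\partial f_m/\partial q_r)$ be their Jacobian. Because the $f_m$ are quadratic, for any solution $q$ we have the exact identity
\[
0=f_m(Q)-f_m(q)=\sum_r\frac{\partial f_m}{\partial q_r}\Big(\frac{Q+q}2\Big)\,(Q_r-q_r)\ .
\]
All the operators here commute, so Cramer's rule shows that each $Q_r-q_r$ annihilates $W\big(\frac12(Q+q)\big)$. A solution has multiplicity one precisely when $W(q)\neq0$. The projector onto a non-degenerate level is therefore an $L\times L$ determinant with entries linear in the charges,
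\begin{align}
\Pi_q=W\big(\tfrac12(Q+q)\big)\big/\,W(q)\ .
\label{proj}
\end{align}

\section{Helices and degeneracies}

We now ask when all the levels are non-degenerate. Call a state \emph{cyclic} if acting on it with polynomials in the charges gives the whole Hilbert space. Suppose that $\Omega$ is cyclic. Any operator commuting with the charges agrees on $\Omega$ with some polynomial in them, and hence equals that polynomial. The charges then generate a maximal commutative algebra of dimension $2^L$. This algebra is $\mathcal B$, so they obey no relations beyond \eqref{inv}.

For real parameters the charges can be diagonalised together, and so a cyclic state exists if and only if the joint spectrum is non-degenerate. We therefore look for cyclic states. In this section we assume that at most one of the $J_b$ vanishes.

\subsection{Spin helices}
\label{sec:helix}

For a spinor $\psi$ with components $\psi^\uparrow,\psi^\downarrow$, let $\psi^\perp$ be the row vector $(-\psi^\downarrow,\psi^\uparrow)$, so that $\psi^\perp\psi=0$. A non-zero vector $n\in\C^3$ with $n\cdot n=0$ determines a spinor up to sign by
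\begin{align}
n\cdot\sigma=\psi\,\psi^\perp\,,\qquad\text{or equivalently}\qquad\psi^\perp\sigma^b\psi=2n_b\ .
\label{spinor}
\end{align}
Helices live on the projective curve
\begin{align}
\E=\big\{\xi=(y,n)\ :\ n\cdot n=0,\quad y^2=(Jn)\cdot(Jn)\big\}\subset\mathbb{CP}^3\ .
\end{align}
Each point $\xi$ carries a spinor $\psi$, defined up to scale. Its successor $\xi_+=\tau\xi$ is defined by
\begin{align}
(y+Jn\cdot\sigma)\,\psi_+=0\,,\qquad(y_+-Jn_+\cdot\sigma)\,\psi=0\ .
\label{succ}
\end{align}
These equations have a unique solution. Our assumption on $J$ ensures that $Jn\ne0$, so $y+Jn\cdot\sigma$ has rank one and the first equation fixes $\psi_+$. Multiplying it by $\psi_+^\perp$ gives $n\cdot Jn_+=0$. By \eqref{spinor} this says that $\psi$ is an eigenvector of $Jn_+\cdot\sigma$. The second equation then fixes $y_+$, and $\xi_+$ lies on $\E$. The symmetry of \eqref{succ} shows that $\tau$ is invertible, with
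\begin{align}
\tau^{-1}=\iota\,\tau\,\iota\,,\qquad\iota(y,n)=(-y,n)\ .
\label{rev}
\end{align}
A \emph{helix} is a sequence $\xi_m=\tau^{m-1}\xi_1$ with $m\in\mathbb Z$.

Each boundary field defines a plane, which cuts the curve in the set
\begin{align}
\PL=\{\xi\in\E:\ \h\cdot n=y\}\qquad\text{or}\qquad\PR=\{\xi\in\E:\ \hh\cdot n=-y\}\ .
\end{align}
We say that $\alpha\in\PL$ and $\beta\in\PR$ are \emph{linked} if
\begin{align}
\boxed{\quad\beta=\tau^s\alpha\quad\text{for some }\ s\in\{L-1,\,L-3,\,\dots,\,1-L\}\ .\quad}
\label{link}
\end{align}
A point of either set is \emph{unlinked} if it is linked to no point of the other.

\subsection{The Hilbert space from one product state}
\label{sec:cyclic}

Take a helix starting at a point $\xi_1\in\PL$, and let $\Omega=\psi_1\otimes\psi_2\otimes\dots\otimes\psi_L$. We show the following, for real or complex parameters.
\begin{quote}
\emph{The $2^L$ states $Q_{r_1}\cdots Q_{r_j}\Omega$, with $0\le j\le L$ and $r_1<\dots<r_j$, form a basis of the Hilbert space if and only if $\xi_1$ is unlinked.}
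\end{quote}
By section \ref{sec:complete}, the square-free products span all polynomials in the charges. The claim is thus that $\Omega$ is cyclic exactly when $\xi_1$ is unlinked.

We sort the states by their number of kinks, where each kink sets the helix back by two steps. The space of states on $\ell$ sites with at most $j$ kinks is defined by
\begin{align}
F^{(\ell)}_j=F^{(\ell-1)}_j\otimes\psi_{\ell-2j}\ +\ F^{(\ell-1)}_{j-1}\otimes\C^2\ ,
\label{Fdef}
\end{align}
starting from $F^{(0)}_j=\C$ for $j\ge0$ and $F^{(0)}_j=0$ for $j<0$. Induction on $\ell$ gives
\begin{align}
F^{(\ell)}_{j-1}\subset F^{(\ell)}_{j}\,,\qquad\dim F^{(\ell)}_j=\sum_{r=0}^j\binom{\ell}{r}\ .
\label{Fdim}
\end{align}
Thus $F_0^{(L)}$ is spanned by $\Omega$, and $F^{(L)}_L$ is the whole Hilbert space. Nothing here requires the $\psi_m$ to be distinct, so roots of unity need no separate treatment.

Write $\langle\xi,k\rangle=yk_0+n\cdot\kk$, and let $v$ range over the values with $v\mu_x\mu_y\mu_z\ne0$. In Appendix \ref{app:kinks} we prove that on any number $\ell$ of sites:
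\begin{itemize}
\item[(a)] $X[k]\,F_j\subset F_{j+1}$ for every $k$;
\item[(b)] $X[k]\,F_j\subset F_{j}$ whenever $\langle\xi_{\ell-2j},k\rangle=0$;
\item[(c)] for $j\geq0$, the space $F_{j+1}$ is spanned by $F_j$ and the spaces $X[k]F_j$ with all $k$ and $v$.
\end{itemize}

Now set $\ell=L$. The point $\xi_1$ is unlinked exactly when $\langle\xi_{L-2j},\tilde k\rangle\ne0$ for all $j=0,\dots,L-1$. If one of these numbers vanishes, then by (b) the space $F_j$ is invariant under the charges. It is a proper subspace containing $\Omega$, which is therefore not cyclic. If none vanishes, then for each $j$ any $k$ is a multiple of $\tilde k$ plus a vector to which (b) applies. Since $X[\tilde k]=\M(v)$, property (c) becomes
\begin{align}
F_{j+1}=F_j+\sum_{r=1}^LQ_rF_j\ .
\end{align}
Iterating from $j=0$ to $L-1$ shows that $\Omega$ is cyclic. In this case every non-degenerate eigenstate is $\Pi_q\Omega$, with $\Pi_q$ given by \eqref{proj}.

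We may equally start from the right edge. Reflecting the chain replaces $(\PL,\PR)$ with $(\iota\PR,\iota\PL)$, and by \eqref{rev} it preserves the links. A single unlinked point in either $\PL$ or $\PR$ therefore gives a cyclic state.

\subsection{A criterion valid for every length}
\label{sec:middle}

For real parameters, one can rule out all links at once:
\begin{quote}
\emph{If the middle eigenvalues of the real symmetric matrices $\Gamma$ and $\widetilde\Gamma$ in \eqref{Gamma} are different, then the joint spectrum is non-degenerate for every $L$.}
\end{quote}
The reason is that the real number
\begin{align}
\lambda(\xi)=\frac{|y|^2-|Jn|^2}{|n|^2}
\end{align}
is constant along a helix, where $|\cdot|$ is the Hermitian norm. To see this, write $Jn\cdot\sigma$ in an orthonormal basis whose first vector is along $\psi_+$. It is triangular, with diagonal entries $-y$ and $y$. By \eqref{spinor}, the remaining entry has modulus $2|\bar n\cdot Jn_+|/|\psi_+|^2$, and $|\psi_+|^4=2|n_+|^2$. The squared moduli of the entries add up to $2|Jn|^2$, so
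\[
\lambda(\xi)=-\frac{|\bar n\cdot Jn_+|^2}{|n|^2\,|n_+|^2}\ .
\]
This is symmetric in $n$ and $n_+$. Applying it also to $\iota\xi_+$, whose successor is $\iota\xi$, gives $\lambda(\xi_+)=\lambda(\xi)$.

If $\xi\in\PL$, the definitions give $n\cdot(\Gamma-\lambda)n=0$ and $\bar n\cdot(\Gamma-\lambda)n=0$. The quadratic form $\Gamma-\lambda$ thus vanishes on the real plane spanned by ${\rm Re}\,n$ and ${\rm Im}\,n$. By the min-max principle, $\lambda(\xi)$ is the middle eigenvalue of $\Gamma$. Likewise, on $\PR$ it is the middle eigenvalue of $\widetilde\Gamma$. When these differ there are no links. A plane always meets a projective curve, so an unlinked point exists and section \ref{sec:cyclic} applies.

For example, take $J_x^2<J_y^2<J_z^2$ and leave the right end free. The middle eigenvalue of $\widetilde\Gamma$ is $-J_y^2$, while $\det(\Gamma+J_y^2)=\h_y^2\,(J_y^2-J_x^2)(J_y^2-J_z^2)$. Any field on the left with $\h_y\ne0$, however weak, removes every degeneracy of the charges at every length.

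\subsection{Classifying the degeneracies}
\label{sec:iff}

In the fully anisotropic chain, the condition found in section \ref{sec:cyclic} is also necessary.
\begin{quote}
\emph{Let $J,\h,\hh$ be real, with $J_x^2,J_y^2,J_z^2$ distinct. The joint spectrum of $Q_1,\dots,Q_L$ is non-degenerate if and only if some point of $\PL$ or $\PR$ is unlinked.}
\end{quote}
It remains to show that there is no cyclic state when every point is linked. We do so by finding three invariant subspaces that cannot coexist with one.

With distinct $J_b^2$, the two quadrics defining $\E$ meet transversally, so $\E$ is a smooth quartic curve of genus one. Identify it with a complex torus. By Abel's theorem, four points form a plane section exactly when their sum takes a certain fixed value. The automorphism $\tau$ acts as $w\mapsto\zeta w+\eta$, and \eqref{rev} forces $\zeta=\pm1$. If $\zeta=-1$, then $\tau=\tau^{-1}$. This is impossible, because the spinors at $\tau\xi$ and $\tau^{-1}\xi$ are eigenvectors of $Jn\cdot\sigma$ with eigenvalues $-y$ and $y$. So $\tau$ is a translation.

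Complex conjugation preserves $\PL$ and $\PR$. It has no fixed point on $\E$, since no non-zero real $n$ obeys $n\cdot n=0$. Counted with multiplicity, each set therefore consists of two conjugate pairs. The spinor at $\bar\xi$ is $\sigma^y\bar\psi$, so conjugating \eqref{succ} gives $\overline{\tau\xi}=\tau^{-1}\bar\xi$. A link with exponent $s$ thus comes with a conjugate link with exponent $-s$.

Suppose every point is linked. Each of the two pairs at one edge is then linked to a pair at the other. A bipartite graph with two vertices on each side and no isolated vertex has a perfect matching. We can therefore label the points $\alpha_1,\dots,\alpha_4$ of $\PL$ and $\beta_1,\dots,\beta_4$ of $\PR$ so that
\begin{align}
\beta_i=\tau^{s_i}\alpha_i\,,\qquad s_2=-s_1\,,\quad s_4=-s_3\,,\quad s_3\ge|s_1|\ ,
\label{match}
\end{align}
with each $s_i$ in the range \eqref{link}. Let $j_i=\frac12(L-1-s_i)$, and let $V_i$ be the space $F^{(L)}_{j_i}$ built on the helix starting at $\alpha_i$. Each $V_i$ is non-zero, and by (b) it is invariant under the charges. From \eqref{match},
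\begin{align}
j_1+j_2=L-1\,,\qquad j_1+j_3\le L-1\,,\qquad j_2+j_3\le L-1\ .
\label{jsum}
\end{align}

We next put these spaces in general position. Suppose that two helices have spinors $\psi_m$ and $\psi'_m$ such that
\begin{align}
\psi_{1+r}\ \text{ is not parallel to }\ \psi'_{1-r}\quad\text{for any }|r|<L\ .
\label{transv}
\end{align}
Then their kink spaces obey $F_j^{(\ell)}\cap F'^{(\ell)}_{j'}=0$ whenever $j+j'<\ell\le L$. This is trivial if $j$ or $j'$ is negative, which covers $\ell=0$. Otherwise we may take $j+j'=\ell-1$ and use induction. Contracting the last spin of a state in the intersection with $\psi^\perp_{\ell-2j}$ gives a state in $F^{(\ell-1)}_{j-1}\cap F'^{(\ell-1)}_{j'}=0$. Contracting it with $\psi'^\perp_{\ell-2j'}$ gives zero in the same way. These two row vectors are independent by \eqref{transv}, so the state vanishes.

The map from points of $\E$ to spinor directions is two-to-one. An arbitrarily small displacement of $\alpha_1,\alpha_2,\alpha_3$ therefore makes \eqref{transv} hold for each two of their helices. Move $\alpha_4$ so as to keep the sum of the four points fixed, and keep $\beta_i=\tau^{s_i}\alpha_i$. Since $\tau$ is a translation, both quadruples remain plane sections. They correspond to complex fields close to the original ones. For these fields, \eqref{Fdim} and \eqref{jsum} give
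\begin{align}
V_1\oplus V_2=(\C^2)^{\otimes L}\,,\qquad V_3\cap V_1=V_3\cap V_2=0\ .
\end{align}
The projector onto $V_1$ along $V_2$ commutes with the charges. If there were a cyclic state, this projector would be a polynomial in them and so would preserve $V_3$. Then $V_3=(V_3\cap V_1)\oplus(V_3\cap V_2)=0$, a contradiction.

The displaced chains thus have no cyclic state. A cyclic state remains cyclic under small changes of the parameters, so the original chain has none either. This completes the proof.

Two examples illustrate the result. For $\hh=-\h$ and odd $L$, every point is linked to itself with $s=0$. The resulting degeneracy is the Kramers doubling due to reflection combined with time reversal. For free ends, $\PL=\PR$ consists of the four fixed points of $\iota$. By \eqref{rev}, $\tau^s$ maps one of them into this set exactly when $\tau^{2s}=1$. The free chain of even length therefore has a degenerate joint spectrum if and only if $\tau^{2s}=1$ for some odd $s$ with $0<s<L$. This can happen only at roots of unity, where $\tau$ has finite order.

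\section{Relation to earlier approaches}

Several ingredients above have counterparts in the Yang-Baxter treatment of the chain. We identify them here, and indicate what has been added.

\subsection{Fusion and separation of variables}

The MPO factorises into eight-vertex transfer matrices \cite{FGVV}, a fact we use in Appendix \ref{app:inv}. The operator $U$ there has the form of Sklyanin's double-row monodromy matrix, and $\Delta$ plays the role of his quantum determinant \cite{Sklyanin}. Inversion relations have a long history \cite{Stroganov}. With inhomogeneities, fusion gives one quadratic relation per site, and these relations are the starting point of the off-diagonal Bethe ansatz \cite{CYSW}. Equation \eqref{inv} is their counterpart for the uniform chain, written directly in the couplings, and we do not claim that the existence of such a relation is new.

For generic inhomogeneities the quadratic relations are known to be sufficient as well as necessary \cite{FN,CYSW2}. Section \ref{sec:complete} shows that in the uniform chain they acquire no spurious solutions and record the degeneracies, at every value of the parameters. The idea of comparing the charges with an algebra of functions on the solution set comes from the work on rational chains \cite{MTV,CLV}. Passing to a limit in a characteristic polynomial also appears in Zhong's outline for the periodic chain \cite{Zhong}, where completeness at roots of unity and other boundary conditions are left open. The feature of \eqref{inv} that removes all restrictions is that the leading terms \eqref{lead} do not depend on the parameters.

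\subsection{Invariant subspaces}

Non-degeneracy need not survive a limit, so the results of section 3 do not follow from those for inhomogeneous chains. Helix states with kinks were introduced by Baxter \cite{Baxter73}. Zhang, Kl\"umper and Popkov showed that they span invariant subspaces of \eqref{H} under a constraint on the fields \cite{ZKP}. Such constraints are also those under which the open chain has a conventional Bethe ansatz \cite{FHSY,YZ}. Our links and property (b) are algebraic versions of these facts. Building a basis by acting with conserved charges on one state is the idea behind the approach of Maillet and Niccoli \cite{MN}, who use transfer matrices evaluated at generic inhomogeneities.

The additional step here is property (c). It shows that the known invariant subspaces are the only obstruction to the helix being cyclic. To our knowledge this statement, the criterion of section \ref{sec:middle} and the classification of section \ref{sec:iff} are new.

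\section{Conclusion}

The charges of \cite{FGVV} determine the spectrum of the open XYZ chain through one inversion relation, whatever the couplings and fields. In the Hermitian, fully anisotropic chain they form a complete set of commuting observables, except when all eight boundary points are linked. This is a statement about the charges taken together: levels of $H$ alone may still cross.

Some cases remain open. When two of the $J_b^2$ coincide, the curve $\E$ is singular. Section 2 and the sufficient condition of section \ref{sec:cyclic} still apply, but we have not classified the degeneracies there. We have not treated periodic boundary conditions, nor the impurities of \cite{FGVV}. Our equations also involve the eigenvalues of the charges rather than Bethe roots, and it would be interesting to take their thermodynamic limit directly.

Finally, at a completely linked point there must be symmetries that commute with all the charges but not with each other. Our argument proves that they exist without constructing them. It is natural to ask whether they too are simple MPOs.

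\appendix

\section{Derivation of the inversion relation}
\label{app:inv}

Each $f_m(Q)$ is a polynomial in the parameters, so it suffices to prove \eqref{inv} for $p\ne0$. We set $t=u^2$ and work with power series in $u$. In this appendix a prime denotes $u\to-u$, and $O(t^r)$ means divisible by $u^{2r}$. Define
\begin{align}
\theta_b=\sqrt{1+tJ_b^2}\,,\qquad\nu=\theta_x\theta_y\theta_z-pu^3\,,\qquad\rho_b=J_b\theta_c\theta_d-uJ_b^*\theta_b\,,\qquad v=\frac u\nu\ .
\end{align}
Then $\nu\nu'=D$, and $v,v'$ obey \eqref{vv}. Using $\theta_b^2-tJ_b^2=1$, one finds
\begin{equation}
\begin{gathered}
\nu\mu_b=\theta_b\rho_b\,,\qquad\rho_b\rho'_b=J_b^2+t\big(S_2-2(J_b^*)^2\big)\,,\\
\rho'_b-\rho_b=2uJ^*_b\theta_b\,,\qquad\rho_c\rho'_d+\rho_d\rho'_c=2J_b^*\theta_c\theta_d\ .
\end{gathered}
\label{rho}
\end{equation}
These in turn give
\begin{equation}
\begin{gathered}
v-v'=\frac{2u\,\theta_x\theta_y\theta_z}{D}\,,\qquad\mu'_b-\mu_b=(v-v')J_b^*\,,\qquad v\mu'_b-v'\mu_b=(v-v')J_b\,,\\
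v\mu'_b+v'\mu_b=\frac{2tJ^*_b\theta_b^2}{D}\,,\qquad\mu_c\mu'_d+\mu_d\mu'_c=\frac{2J_b^*\theta_c^2\theta_d^2}{D}\ .
\end{gathered}
\label{mu}
\end{equation}

We first obtain an exact relation among the products $X_aX'_e$ from the factorisation in \cite{FGVV}. Let $g=\exp\big(\frac12\sum_b\phi_b\,\sigma^b\otimes\sigma^b\big)$ with $\sinh\phi_b=uJ_b$, so that $g'=g^{-1}$. The three terms in the exponent commute, and $\sigma^b\otimes1$ anticommutes with two of them. Hence
\begin{align}
g^2=\nu+u\sum_b\rho_b\,\sigma^b\otimes\sigma^b\,,\qquad g\,(\sigma^b\otimes1)\,g=\theta_b\,\sigma^b\otimes1+uJ_b\,1\otimes\sigma^b\ .
\label{gg}
\end{align}
Put $T_0=1$, $T_b=\rho_b\sigma^b$ and $U^{(\ell)}=\sum_aX_a^{(\ell)}\otimes T_a$. Comparing \eqref{gg} with \eqref{Xrec} gives
\[
\nu\,U^{(\ell+1)}=g\,(U^{(\ell)}\otimes1)\,g\,,\qquad U^{(0)}=1+u\sum_b\frac{\h_b}{\theta_b}\sigma^b\ ,
\]
where $g$ acts on the last two spins. Define $G_0=1$, $G_b=-t/\theta_b^2$ and $G(\kk)=1+\sum_bG_bk_b^2$. Since $gg'=1$, we find
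\begin{align}
U^{(\ell)}U'^{(\ell)}=D^{-\ell}\,G(\h)\,,\qquad G(\h)=\frac{\det(1-t\Gamma)}{\det(1+tJ^2)}\ .
\label{UU}
\end{align}

From now on $k=(1,\kk)$ is independent of $u$, and $A_a=A_a(k)$. The coefficients $G_a$ satisfy
\begin{align}
\sum_aG_a\,T_aT'_a=\frac{N}{\det(1+tJ^2)}\,,\qquad\sum_aG_a\,A_aA'_a=\frac{G(\kk)}{D}\ .
\label{singlet}
\end{align}
The first follows by inserting $\rho_b\rho_b'$ from \eqref{rho}. In the second, the coefficient of $k_b\sigma^b$ is $v+v'+G_bJ_b(v\mu'_b+v'\mu_b)=0$. The coefficient of $k_b^2$ is $vv'(1+G_bJ_b^2)=G_b/D$. The remaining term is $1-t\sum_b\rho_b\rho'_b/D=1/D$.

We now subtract a scalar from each product, defining
\begin{align}
P^{(\ell)}_{ae}=X^{(\ell)}_aX'^{(\ell)}_e-\delta_{ae}\,G_a\,\frac{\det(1-t\Gamma)}{D^\ell N}\ .
\end{align}
By \eqref{Xrec}, \eqref{UU} and \eqref{singlet},
\begin{align}
\sum_{a,e}P^{(\ell)}_{ae}\otimes T_aT'_e=0\,,\qquad\sum_{a,e}P^{(\ell)}_{ae}\otimes A_aA'_e=\sum_{a,e}k_ak_eP^{(\ell+1)}_{ae}\ .
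\label{two}
\end{align}
Let $P^\pm_{ae}=\frac12(P_{ae}\pm P_{ea})$. We show by induction that $P^+=O(t^{\ell+1})$ on $\ell$ sites. For $\ell=0$ this holds because the number $\sum k_ak_eP^{(0)}_{ae}$ is even in $u$ and vanishes at $u=0$.

For the inductive step we must control $P^-$. Multiplying out the Pauli matrices and using \eqref{rho} and \eqref{mu} gives
\begin{equation}
\begin{aligned}
T_0T'_b-T_bT'_0&=u\theta_b\,(2J_b^*\sigma^b)\,,&\qquad T_cT'_d-T_dT'_c&=i\theta_c\theta_d\,(2J_b^*\sigma^b)\,,\\
A_0A'_b-A_bA'_0&=u\theta_b\,Z_b\,,&A_cA'_d-A_dA'_c&=i\theta_c\theta_d\,Z_b\,,
\end{aligned}
\end{equation}
where
\[
Z_b=\frac{2J_b^*}{D}\Big(\theta_c\theta_d\,\sigma^b-iu\theta_b\,(k_c\sigma^d-k_d\sigma^c)\Big)\ .
\]
Both left-hand sides in \eqref{two} therefore depend on $P^-$ only through the three operators
\[
R_b=u\theta_b\,P^-_{0b}+i\theta_c\theta_d\,P^-_{cd}\ .
\]
If $P^+=O(t^{\ell+1})$, the first equation in \eqref{two} gives $R_b=O(t^{\ell+1})$, since $J_b^*\ne0$. Replace $P$ by the array $\widetilde P$ with the same symmetric part, but with $\widetilde P^-_{0b}=0$ and $\widetilde P^-_{cd}=R_b/(i\theta_c\theta_d)$. Neither left-hand side changes, and now every entry is $O(t^{\ell+1})$.

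To gain a power of $t$, set $Y=1+\frac12u\,\kk\cdot\sigma$. Because $v=u+O(u^3)$ and $\rho_b=\mu_b+O(t)$, we have
\[
A_a=Y\,T_a\,Y+O(t)\,,\qquad YY'=1+O(t)\ .
\]
It follows that
\[
\sum_{a,e}k_ak_eP^{(\ell+1)}_{ae}=(1\otimes Y)\Big(\sum_{a,e}\widetilde P_{ae}\otimes T_aT'_e\Big)(1\otimes Y')+O(t^{\ell+2})=O(t^{\ell+2})\ .
\]
As $\kk$ is arbitrary, the induction is complete.

Taking $\ell=L$ and $\kk=\hh$ gives $\M(v)\M(v')=\Delta(t)+O(t^{L+1})$. Finally, $\M(v)-\Lambda(v;Q)$ is a constant times $v^{2L+1}$, up to $O(t^{L+1})$. Since $v^{2L+1}+v'^{\,2L+1}=O(t^{L+1})$, we may replace $\M$ by $\Lambda$ in the product. This proves \eqref{inv}.

\section{The action of the MPO on the kink spaces}
\label{app:kinks}

Here we prove properties (a)--(c) of section \ref{sec:cyclic}. We start with identities on a single site. Let $\xi_-,\xi,\xi_+$ be consecutive points of a helix, with representatives normalised as in \eqref{spinor}. By \eqref{succ}, $y+Jn\cdot\sigma=\chi\,\psi_+^\perp$ for some spinor $\chi\ne0$. This spinor is annihilated by $y-Jn\cdot\sigma$, and so is a multiple of $\psi_-$. We claim that
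\begin{align}
(J_bn_b+y\sigma^b)\,\psi_+=n_{+,b}\,\chi\,,\qquad(J^*n\cdot\sigma)\,\psi_+=-y_+\,\chi\ .
\label{fwd}
\end{align}
The first identity follows from $J_bn_b+y\sigma^b=\frac12\{\sigma^b,\chi\psi_+^\perp\}$ and \eqref{spinor}.

For the second, note that $J^*n\cdot Jn=p\,n\cdot n=0$. Thus $J^*n\cdot\sigma$ anticommutes with $Jn\cdot\sigma$, and $(J^*n\cdot\sigma)\psi_+=\omega\chi$ for some number $\omega$. Multiplying on the right by $\psi_+^\perp$ and taking the traceless part gives $iJ^*n\times n_+=\omega Jn$. In the same way, the second equation of \eqref{succ} gives $iJn_+\times n=y_+n$. Acting on the latter with $J$ and using $J(Jn_+\times n)=n_+\times J^*n$ shows that $\omega=-y_+$.

Applying \eqref{fwd} to the reversed helix $\iota\xi_+,\iota\xi,\iota\xi_-$ gives
\begin{align}
(J_bn_b-y\sigma^b)\,\psi_-=n_{-,b}\,\chi'\,,\qquad(J^*n\cdot\sigma)\,\psi_-=y_-\,\chi'\ ,
\label{bwd}
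\end{align}
where $\chi'$ is a multiple of $\psi_+$. These relations can be turned into relations for row vectors with the rule $\big((z_0+\mathbf z\cdot\sigma)\varphi\big)^\perp=\varphi^\perp(z_0-\mathbf z\cdot\sigma)$.

To each point we attach the four-vector $\kappa=(-vy,\,\mu_xn_x,\,\mu_yn_y,\,\mu_zn_z)$. From \eqref{Adef},
\begin{gather*}
\langle\xi,A(k)\rangle=k_0(y+Jn\cdot\sigma)+v\sum_bk_b(J_bn_b+y\sigma^b)-vk_0\,J^*n\cdot\sigma\ ,\\
A_0(\kappa)=-v(y-Jn\cdot\sigma)-v^2J^*n\cdot\sigma\,,\qquad A_b(\kappa)=v\mu_b(J_bn_b-y\sigma^b)\ .
\end{gather*}
Together with \eqref{spinor}, \eqref{succ}, \eqref{fwd} and \eqref{bwd}, these yield
\begin{align}
\langle\xi,A(k)\rangle\,\psi_+&=v\,\langle\xi_+,k\rangle\,\chi\ ,\label{i1}\\
\psi_-^\perp\,\langle\xi,A(k)\rangle&=v\,\langle\xi_-,k\rangle\,\chi'^\perp\ ,\label{i2}\\
\psi^\perp A_a(k)\,\psi&=2k_0\,\kappa_a\qquad\text{if }\langle\xi,k\rangle=0\ ,\label{i3}\\
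A_a(\kappa)\,\psi_-&=v\,\kappa_{-,a}\,\chi'\ ,\label{i4}\\
\psi_+^\perp A_a(\kappa)&=v\,\kappa_{+,a}\,\chi^\perp\ ,\label{i5}\\
\langle\xi,A(\kappa)\rangle&=v\big((Jn)^2-y^2-vp\,n\cdot n\big)=0\ .\label{i6}
\end{align}

We prove (a) and (b) for all integers $j$ by induction on $\ell$, along with a lowering property:
\begin{itemize}
\item[(d)] $X[\kappa_{\ell+1-2j}]\,F_j\subset F_{j-1}$.
\end{itemize}
For $\ell=0$ the only non-trivial case is (d) with $j=0$. It reads $X^{(0)}[\kappa_1]=v(\h\cdot n_1-y_1)=0$, which is the condition $\xi_1\in\PL$.

Assume (a), (b) and (d) on $\ell$ sites, and mark objects on $\ell+1$ sites with a hat. Fix $j$ and set $m=\ell+1-2j$, so that
\[
\widehat F_j=F_j\otimes\psi_m+F_{j-1}\otimes\C^2\ .
\]
On $F_j$, properties (b) and (d) involve $\xi_{m-1}$ and $\kappa_m$. On $F_{j-1}$ they involve $\xi_{m+1}$ and $\kappa_{m+2}$. A state lies in $\widehat F_j$ exactly when every contraction of its last spin with a row vector lies in $F_j$, and the contraction with $\psi_m^\perp$ lies in $F_{j-1}$. Contracting $\widehat X[k](\Phi\otimes\varphi)$ with a row vector $w$ gives $X[wA(k)\varphi]\Phi$. For each property we treat states $\Phi\otimes\psi_m$ with $\Phi\in F_j$, and then states $\Phi\otimes\varphi$ with $\Phi\in F_{j-1}$.

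For (a), every contraction from a state of the first kind lies in $F_{j+1}$. By \eqref{i1}, $\langle\xi_{m-1},A(k)\rangle\psi_m$ is a multiple of $\psi_{m-2}$, so by (b) the contraction with $\psi^\perp_{m-2}$ lies in $F_j$. The image is therefore in $\widehat F_{j+1}$. States of the second kind are mapped into $F_j\otimes\C^2\subset\widehat F_{j+1}$.

For (b), let $\langle\xi_m,k\rangle=0$. For the first kind, \eqref{i1} gives $\langle\xi_{m-1},A(k)\rangle\psi_m=0$, so every contraction lies in $F_j$ by (b). By \eqref{i3}, the contraction with $\psi_m^\perp$ is $2k_0X[\kappa_m]\Phi$, which lies in $F_{j-1}$ by (d). For the second kind, every contraction lies in $F_j$ by (a). Equation \eqref{i2} gives $\psi_m^\perp\langle\xi_{m+1},A(k)\rangle=0$, so the contraction with $\psi_m^\perp$ lies in $F_{j-1}$ by (b).

For (d), we take $k=\kappa_{m+1}$ and must land in $\widehat F_{j-1}=F_{j-1}\otimes\psi_{m+2}+F_{j-2}\otimes\C^2$. By \eqref{i4}, a state of the first kind is mapped to a multiple of $X[\kappa_m]\Phi\otimes\psi_{m+2}$, which lies there by (d). For the second kind, every contraction lies in $F_{j-1}$ by \eqref{i6} and (b). By \eqref{i5}, the contraction with $\psi^\perp_{m+2}$ is a multiple of $X[\kappa_{m+2}]\Phi$, which lies in $F_{j-2}$ by (d). This closes the induction.

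Property (c) follows from a second induction, and is trivial for $\ell=0$. Let $K$ be the span of $\widehat F_j$ and all the $\widehat X[k]\widehat F_j$. By (a), $K\subset\widehat F_{j+1}$. Up to a multiple of the identity, $\widehat X_b$ is a polynomial in $v$ whose linear term is $v\sigma^b_{\ell+1}$. Hence $K$ contains $\sigma^b_{\ell+1}\widehat F_j$ for each $b$, and so contains $F_j\otimes\C^2$.

Now take $\Phi\in F_j$. By (a) and (b), there is for each $v$ a state $\Phi_v\in F_{j+1}$ such that $X[k]\Phi=\langle\xi_{m-1},k\rangle\Phi_v$ modulo $F_j$, for all $k$. By (c) on $\ell$ sites, these states span $F_{j+1}$ modulo $F_j$. Using \eqref{i1},
\[
\widehat X[k]\,(\Phi\otimes\psi_m)=\Phi_v\otimes\langle\xi_{m-1},A(k)\rangle\psi_m=v\,\langle\xi_m,k\rangle\ \Phi_v\otimes\chi\qquad\text{modulo }F_j\otimes\C^2\ ,
\]
where $\chi$ is a non-zero multiple of $\psi_{m-2}$. Choosing $k$ with $\langle\xi_m,k\rangle\ne0$ shows that $K$ also contains $F_{j+1}\otimes\psi_{m-2}$. Thus $K=\widehat F_{j+1}$, which is (c) on $\ell+1$ sites.

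\begin{thebibliography}{99}

\bibitem{Bethe}
H.~Bethe, \emph{Zur Theorie der Metalle. I}, Z. Phys. {\bf 71} (1931) 205.

\bibitem{MTV}
E.~Mukhin, V.~Tarasov and A.~Varchenko, \emph{Bethe algebra of homogeneous XXX Heisenberg model has simple spectrum}, Commun. Math. Phys. {\bf 288} (2009) 1 [arXiv:0706.0688].

\bibitem{CLV}
D.~Chernyak, S.~Leurent and D.~Volin, \emph{Completeness of Wronskian Bethe equations for rational $\mathfrak{gl}_{m|n}$ spin chains}, Commun. Math. Phys. {\bf 391} (2022) 969 [arXiv:2004.02865].

\bibitem{Baxter72}
R.J.~Baxter, \emph{One-dimensional anisotropic Heisenberg chain}, Annals Phys. {\bf 70} (1972) 323.

\bibitem{Sklyanin}
E.K.~Sklyanin, \emph{Boundary conditions for integrable quantum systems}, J. Phys. A {\bf 21} (1988) 2375.

\bibitem{InamiKonno}
T.~Inami and H.~Konno, \emph{Integrable XYZ spin chain with boundaries}, J. Phys. A {\bf 27} (1994) L913.

\bibitem{FN}
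S.~Faldella and G.~Niccoli, \emph{SOV approach for integrable quantum models associated to general representations on spin-1/2 chains of the 8-vertex reflection algebra}, J. Phys. A {\bf 47} (2014) 115202 [arXiv:1307.5531].

\bibitem{JLMT}
Y.~Jiang, Y.-C.~Liu, Y.~Miao and Z.-X.~Tan, \emph{Complete spectrum of the XYZ spin chain from a $Q$-system}, arXiv:2612.10846.

\bibitem{Zhong}
D.-l.~Zhong, \emph{Polynomial Q-system for the periodic XYZ spin chain of any length}, arXiv:2612.24459.

\bibitem{FGVV}
P.~Fendley, S.~Gehrmann, E.~Vernier and F.~Verstraete, \emph{XYZ integrability the easy way}, J. Stat. Phys. {\bf 193} (2026) 79 [arXiv:2511.04674].

\bibitem{FukaiYamada}
K.~Fukai and K.~Yamada, \emph{Matrix product operator representations for the local conserved quantities of the spin-1/2 XYZ chain}, arXiv:2601.09245.

\bibitem{Yashin}
V.I.~Yashin, \emph{Two-parameter families of matrix product operator integrals of motion in Heisenberg spin chains}, arXiv:2602.19741.

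\bibitem{Baxter73}
R.J.~Baxter, \emph{Eight-vertex model in lattice statistics and one-dimensional anisotropic Heisenberg chain. I, II}, Annals Phys. {\bf 76} (1973) 1, 25.

\bibitem{ZKP}
X.~Zhang, A.~Kl\"umper and V.~Popkov, \emph{Invariant subspaces and elliptic spin-helix states in the integrable open spin-1/2 XYZ chain}, Phys. Rev. B {\bf 106} (2022) 075406 [arXiv:2204.05732].

\bibitem{LSM}
E.~Lieb, T.~Schultz and D.~Mattis, \emph{Two soluble models of an antiferromagnetic chain}, Annals Phys. {\bf 16} (1961) 407.

\bibitem{CLO1}
D.~Cox, J.~Little and D.~O'Shea, \emph{Ideals, Varieties, and Algorithms}, 4th ed., Springer (2015).

\bibitem{CLO2}
D.~Cox, J.~Little and D.~O'Shea, \emph{Using Algebraic Geometry}, 2nd ed., Springer (2005).

\bibitem{Stroganov}
Yu.G.~Stroganov, \emph{A new calculation method for partition functions in some lattice models}, Phys. Lett. A {\bf 74} (1979) 116.

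\bibitem{CYSW}
J.~Cao, W.-L.~Yang, K.~Shi and Y.~Wang, \emph{Off-diagonal Bethe ansatz solutions of the anisotropic spin-1/2 chains with arbitrary boundary fields}, Nucl. Phys. B {\bf 877} (2013) 152.

\bibitem{CYSW2}
J.~Cao, W.-L.~Yang, K.~Shi and Y.~Wang, \emph{On the complete-spectrum characterization of quantum integrable spin chains via the inhomogeneous T-Q relation}, arXiv:1409.5303.

\bibitem{FHSY}
H.~Fan, B.-Y.~Hou, K.-J.~Shi and Z.-X.~Yang, \emph{Algebraic Bethe ansatz for the eight-vertex model with general open boundary conditions}, Nucl. Phys. B {\bf 478} (1996) 723.

\bibitem{YZ}
W.-L.~Yang and Y.-Z.~Zhang, \emph{T-Q relation and exact solution for the XYZ chain with general nondiagonal boundary terms}, Nucl. Phys. B {\bf 744} (2006) 312 [hep-th/0512154].

\bibitem{MN}
J.M.~Maillet and G.~Niccoli, \emph{On quantum separation of variables}, J. Math. Phys. {\bf 59} (2018) 091417.

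\end{thebibliography}
\end{document}
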